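# An elementary proof of the Ilyashenko–Negut theorem on invisible parts of attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilyashenko and Negut constructed open sets of structurally stable maps, with uniformly bounded Lipschitz constants, whose statistical attractors have a large part that is visited with frequency at most $2^{-n}$. We give a short self-contained proof. It uses no SRB measures, ergodic theorems or general results of hyperbolic theory. It also estimates the size of the open set.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, $\mathbb D=\{z\in\mathbb C:|z|\le 2\}$ and $S^1=\mathbb R/2\mathbb Z$. The phase space is
$$X=\mathbb T\times\mathbb D\times S^1,$$
with coordinates $(y,z,x)$, Lebesgue measure, and projection $\operatorname{pr}(y,z,x)=x$. Given two points, we write $\Delta\psi$ for the distance between the values of a function $\psi$ at them. The metric on $X$ is $d=\sqrt{(\Delta y)^2+(\Delta z)^2}+\Delta x$.

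Let $G:X\to X$ be an embedding.

- $G$ is *$L$-moderate* if $G$ and $G^{-1}$ are $L$-Lipschitz.
- $G$ is *structurally stable* if every $C^1$-close map is conjugate to it by a homeomorphism of $X$.
- The *statistical attractor* $A_{stat}$ is the smallest closed set such that almost every orbit visits each of its neighbourhoods with frequency 1.
- An open set is *$\varepsilon$-invisible* if almost every orbit visits it with upper frequency at most $\varepsilon$.

Let $D_L(X)$ be the space of smooth $L$-moderate maps, with the $C^1$ metric. "Smooth" means at least $C^2$, which the proof in [IN] also requires.

**Theorem 1** (Ilyashenko–Negut [IN, Theorem 1]). *Let $n\ge100$ and $\nu=1/n$. There is a ball $Q_n\subset D_{100}(X)$ such that every $G\in Q_n$ is structurally stable and has the following properties.*

1. *$\operatorname{pr}(A_{stat})$ is an arc, and $[\nu,1-\nu]\subset\operatorname{pr}(A_{stat})\subset[-\nu,1+\nu]$.*
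2. *The set $V=\operatorname{pr}^{-1}(0,\frac14)$ is $2^{-n}$-invisible.*

In [IN], the radius $R\ge2$ of the disc and the bound $L\le100$ are constants fixed independently of $n$. We use the values $R=2$ and $L=100$ named there. Rescaling $z$ gives any other radius and multiplies $L$ by at most $R/2$.

### Previous work

The only proof I know is that of [IN]. It studies North–South skew products over the Bernoulli shift and transfers the results to the solenoid. It then invokes four substantial results:

- Bowen's theorem [B], to discard the stable set of a second basic set;
- the structural stability of hyperbolic attractors;
- Gorodetski's theorem [G], to identify the statistical attractor;
- Ruelle's differentiability of SRB measures [R], to make invisibility persist.

That proof gives no radius for $Q_n$. Its quantitative estimates concern skew products only.

Invisibility was later studied for skew products with higher-dimensional fibres [IV, GNSS], and [IV] reaches the rate $2^{-n^k}$ for step skew products. In [IN2], graph transforms are used to straighten perturbations of dominated skew products over the solenoid. It is also shown there that points with strongly atypical itineraries form a null set.

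### What is new

We prove the following statement. Here $\|G-F\|_{C^1}$ is the maximum of the supremum norm and the Lipschitz constant of $G-F$, in the coordinates $(y,z,x)$.

**Theorem 2.** *There are an absolute constant $c>0$ and $C^\infty$ maps $F_n:X\to X$, $n\ge100$, with the following properties. Let $G$ be a $C^2$ map with $\|G-F_n\|_{C^1}\le\rho$, where $\rho>0$.*

- **(a)** *If $\rho\le c/n$, then $G$ is 100-moderate and conjugate to $F_n$. For this part $G$ need only be $C^1$.*
- **(b)** *If $\rho\le c/n^2$, then $A_{stat}=\bigcap_k G^k(X)$ and property 1 holds.*
- **(c)** *If $\rho\le c\,2^{-n}/n$, then property 2 holds.*

Theorem 1 follows by taking for $Q_n$ the ball of radius $c\,2^{-n}/n$ about $F_n$.

The mechanism of invisibility, a slow drift interrupted by strong kicks, is that of [IN]. The simplification has two sources.

1. **There is no repeller.** We bend the fibre $\mathbb D\times S^1$ into $\mathbb R^3$ so that the map contracts all of it. Structural stability on the whole of $X$ then follows from the contraction principle.
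2. **Invisibility is proved directly for the perturbed map**, by one sum over binary words. This is an elementary form of the idea of [IN2].

None of the four results above, and no lemma of [IN], is used. The remaining tools are classical: the series for a semiconjugacy (cf. [F]), McShane's extension formula [M], and one-dimensional bounded distortion. They are written out below.

Throughout, $c$ is taken small enough for finitely many inequalities to hold. Its choice never depends on $n$.

## 2. The example

Put $I=[-\frac14,\frac54]$, also regarded as an arc of $S^1$. We first realize $\mathbb D\times S^1$ as a ring in $\mathbb R^3$ with one straight side.

**Lemma 3.** *There is a $C^\infty$ embedding $P=(\zeta,\xi):\mathbb D\times S^1\to\mathbb C\times\mathbb R$ such that*

- (i) *$P(z,x)=(z/12,x)$ for $x\in I$;*
- (ii) *$|\zeta|\le0.9$ and $-\frac56\le\xi\le\frac{11}6$;*
- (iii) *$\frac1{16}(\Delta z+\Delta x)\le\Delta P\le24(\Delta z+\Delta x)$.*

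*Proof.* Take the rectangle $[-\frac16-\frac25,-\frac16]\times[-\frac12,\frac32]$. Round each corner, within distance $\frac15$ of it, to get a $C^\infty$ convex curve of curvature at most 6. The curve contains $\{-\frac16\}\times I$, and the rest of it has length between $1.5$ and $3.3$. So it has a smooth parametrization $\gamma:S^1\to\mathbb R^2$ with $\gamma(x)=(-\frac16,x)$ on $I$ and $1\le|\gamma'|\le8$. Let $\mathbf n(x)$ be the outer unit normal, and set
$$(\operatorname{Re}\zeta,\ \xi)=\gamma(x)+\frac{2+\operatorname{Re}z}{12}\,\mathbf n(x),\qquad \operatorname{Im}\zeta=\frac{\operatorname{Im}z}{12}.$$
Then (i) and the bounds on $\xi$ are immediate, and $|\zeta|\le(\frac16+\frac25)+\frac16+\frac{|z|}{12}\le0.9$. The upper bound in (iii) follows from $|\partial_xP|\le8(1+\frac63)=24$ and $\|\partial_zP\|=\frac1{12}$.

The distance to a convex set and the nearest-point projection onto it are 1-Lipschitz. Hence $\Delta z\le12\Delta P$ and $\Delta\gamma\le\Delta P$. It remains to show that $\Delta x\le4\Delta\gamma$.

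One of the two arcs joining two points of the curve turns by at most $\pi$. Along it, measure the tangent angle $\tau$ from the middle of its range. Then $|\tau|\le\pi/2$ and $\Delta\gamma\ge\int\cos\tau\,ds$. If $|\tau|\le\pi/3$ throughout, the integral is at least $\Delta x/2$. Otherwise the curvature bound makes it at least $\frac16\int_{-\pi/3}^{\pi/3}\cos\tau\,d\tau>\frac14\ge\Delta x/4$. ∎

Fix $C^\infty$ functions $g:\mathbb R\to\mathbb R$ and $\varphi:\mathbb T\to[0,\frac12]$ such that
$$\tfrac15\le g'\le1,\qquad g(\xi)=\xi\ \text{ on }[0,\tfrac13],\qquad g(-1)=-\tfrac14,\quad g(1)=\tfrac12,\quad g(2)=\tfrac34,$$
$$|\varphi'|\le2,\qquad\varphi(0)=0,\qquad\varphi=\tfrac12\ \text{ on }[0.3,0.7].$$
Such a $g$ exists because its prescribed mean slope on each of $[-1,0]$, $[\frac13,1]$ and $[1,2]$ is $\frac14$. Note that $\varphi\ge0.4$ on $[\frac14,\frac34]$.

Put $\delta=1/(10n)$. Writing $(\zeta,\xi)=P(z,x)$, define $F=F_n$ by
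$$F(y,z,x)=\big(2y,\ \ e^{2\pi iy}+\zeta,\ \ (1-\delta)g(\xi)+(1+\delta)\varphi(y)\big).$$
By (ii),
$$F(X)\subset\mathbb T\times\{|z|\le1.9\}\times[-\tfrac14+\tfrac1{30},\ \tfrac54-\tfrac1{30}].\tag{1}$$
Thus every orbit enters $\mathbb T\times\mathbb D\times I$ in one step. There $F$ is a skew product over the solenoid map $(y,z)\mapsto(2y,e^{2\pi iy}+z/12)$.

**Lemma 4.** *$F$ is 99-moderate.*

*Proof.* Take two points at distance $d$, and let primes refer to their images. First,
$$d'\le(2+2\pi+3)\Delta y+2\Delta P\le60d.$$

For the reverse bound we may assume $d'<0.1$, since $\operatorname{diam}X<6$. Then either $\Delta y<\frac1{20}$ or $\Delta y>\frac9{20}$. The second case would give $\Delta z'\ge2\sin\frac{9\pi}{20}-1.8>0.1$, so it does not occur, and $\Delta y=\Delta y'/2$. Also, $\Delta x'<0.1$ equals the distance measured within $I$. Therefore
$$\Delta\zeta\le\Delta z'+\pi\Delta y'\le3.3\,d',\qquad
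\Delta\xi\le\tfrac5{1-\delta}\big(\Delta x'+(1+\delta)\Delta y'\big)\le5.1\,d'.$$
So $\Delta P\le6.1\,d'$, and $d\le\Delta y+16\Delta P\le99\,d'$. ∎

From now on, $\|G-F\|_{C^1}\le\rho\le c/n$. By Lemma 4, $G$ is 100-moderate. By (1), $G(X)\subset\mathbb T\times\mathbb D\times I$, so $\operatorname{pr}=\xi$ on $G(X)$.

**Working coordinates.** Use $P$ to identify $X$ with $\mathbb T\times N$, where $N=P(\mathbb D\times S^1)\subset\mathbb R^3$. Write $w=(\zeta,\xi)$, and give $N$ the Euclidean distance. Then
$$F(y,w)=(2y,\ f(w)+b(y)),$$
where
$$f(w)=\big(\zeta/12,\ (1-\delta)g(\xi)\big),\qquad b(y)=\big(e^{2\pi iy}/12,\ (1+\delta)\varphi(y)\big).$$
We have
$$\operatorname{Lip}f\le1-\delta,\qquad \operatorname{Lip}f^{-1}\le12,\qquad \operatorname{Lip}b\le3.$$
Put $\eta=16\rho$. By (i) and (iii), $G=F+E$, where $E=(E_1,E_2):X\to\mathbb R\times\mathbb R^3$ satisfies
$$|E|\le\eta,\qquad\Delta E\le\eta(\Delta y+\Delta w).$$

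## 3. Structural stability

### Straightening $G$

Lift $G=F+E$ to $\mathbb R\times N$, and let $4\le\Lambda\le1/(10\eta)$. If two points satisfy $\Delta w\le\Lambda\Delta y$, then $\Delta E\le0.2\,\Delta y$. So their images satisfy
$$\Delta y'\ge1.8\,\Delta y,\qquad\Delta w'\le(\Lambda+3.2)\Delta y\le\Lambda\Delta y'.\tag{2}$$

Define the continuous function
$$\theta(p)=y(p)+\sum_{k\ge0}2^{-k-1}E_1(G^kp).$$
It satisfies
$$\theta\circ G=2\theta,\qquad|\theta-y|\le\eta,\qquad\theta(y+1,w)=\theta(y,w)+1.$$
If two points have the same value of $\theta$, the $y$-coordinates of their orbits stay within $2\eta$ of each other. Iterating (2) with $\Lambda=1/(10\eta)$ shows that such points must satisfy $\Delta y\le10\eta\,\Delta w$.

In particular, $\theta$ is injective, and hence an increasing homeomorphism onto $\mathbb R$, on each line $\mathbb R\times\{w\}$. So $\Psi=(\theta,w)$ induces a homeomorphism of $X$. Its inverse has the form $(t,w)\mapsto(Y(t,w),w)$, where $|Y-t|\le\eta$ and $Y$ is $10\eta$-Lipschitz in $w$.

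Put $r=b(Y)-b(t)+E_2(Y,w)$. The map $\widehat G=\Psi G\Psi^{-1}$ is then
$$\widehat G(t,w)=\big(2t,\ f(w)+b(t)+r(t,w)\big),\qquad|r|\le4\eta,\quad\operatorname{Lip}_w r\le32\eta.\tag{3}$$
For small $c$ we have $32\eta\le\delta/2$. So both $F$ and $\widehat G$ are $(1-\delta/2)$-Lipschitz on each fibre $\{t\}\times N$.

### The conjugacy

Let $\mathcal H$ be the set of homeomorphisms of $X$ that preserve every fibre and fix $\partial X$ pointwise. It is complete in the metric
$$\max\big(\sup|H_1-H_2|,\ \sup|H_1^{-1}-H_2^{-1}|\big).$$

We first find $K\in\mathcal H$ with $K\circ F=\widehat G$. On $Z=F(X)\cup\partial X$, define $\sigma$ by $\sigma\circ F=r$ and $\sigma|_{\partial X}=0$. The fibre $Z_t$ consists of $\partial N$ and two translates of $f(N)$. By (1) and Lemmas 3 and 4, the distances between these three pieces are bounded below by a positive absolute constant. So, by (3), $\sigma(t,\cdot)$ is $C\eta$-Lipschitz on $Z_t$, with $C$ absolute.

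Extend each of the three coordinates of $\sigma$ to $X$ by McShane's formula
$$\sigma_i(t,w)=\min_{\tilde w\in Z_t}\big(\sigma_i(t,\tilde w)+C\eta|w-\tilde w|\big).$$
The extension is continuous, because the pieces of $Z_t$ move continuously with $t$. Set $\sigma(t,w)=0$ for $w\notin N$. Then $\sigma(t,\cdot)$ is $2C\eta$-Lipschitz on $\mathbb R^3$, and $2C\eta<1$ for small $c$. Hence $w\mapsto w+\sigma(t,w)$ is a homeomorphism of $\mathbb R^3$. It fixes the complement of $N$ pointwise, so it preserves $N$. Thus $K(t,w)=(t,w+\sigma(t,w))$ is as required.

For $H\in\mathcal H$, define
$$\mathcal TH=\begin{cases}\widehat G\,H\,F^{-1}&\text{on }F(X),\\ K&\text{elsewhere.}\end{cases}$$
The two formulas agree on $F(\partial X)$, the frontier of $F(X)$. The map $\mathcal TH$ has an inverse, equal to $FH^{-1}\widehat G^{-1}$ on $\widehat G(X)$ and to $K^{-1}$ elsewhere. So $\mathcal TH\in\mathcal H$.

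Since $F$ and $\widehat G$ contract fibres, these formulas show that $\mathcal T$ is a contraction. Its fixed point $H$ satisfies $HF=\widehat GH$. Hence $\Phi=\Psi^{-1}H$ satisfies
$$\Phi F=G\Phi,\qquad\theta\circ\Phi=y\pmod 1.\tag{4}$$
This proves Theorem 2(a).

## 4. The projection of the attractor

From now on $\rho\le c/n^2$. Put
$$A_0=\bigcap_kF^k(X),\qquad A=\bigcap_kG^k(X)=\Phi(A_0).$$
Both sets are connected, being nested intersections of compact connected sets. Every $G$-orbit tends to $A$.

The maps $\xi\mapsto(1-\delta)g(\xi)+(1+\delta)\varphi(y)$ contract uniformly and send $[0,1]$ into itself. So $\xi(A_0)\subset[0,1]$. The nonempty compact sets
$$\{y=0,\ \xi=0\}\quad\text{and}\quad\{y\in\{\tfrac13,\tfrac23\},\ \xi=1\}$$
are mapped into themselves by $F$, so both meet $A_0$. Hence $\xi(A_0)=[0,1]$.

Let $a=\max_{p\in A_0}|H(p)-p|$. Since $F(A_0)=A_0$ and $HF=\widehat GH$, (3) gives $a\le(1-\delta)a+4\eta$. Thus $a\le4\eta/\delta\le\nu$ for small $c$. As $\Psi$ does not change $w$, the set $\operatorname{pr}(A)=\xi(H(A_0))$ is an arc, and
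$$[\nu,1-\nu]\subset\operatorname{pr}(A)\subset[-\nu,1+\nu].\tag{5}$$
We show in Section 6 that $A=A_{stat}$.

## 5. Invisibility

Let $\omega(p)=\omega_0\omega_1\dots$ be the binary expansion of $\theta(p)\bmod1$. That is, $\omega_j=0$ exactly when $\theta(G^jp)\in[0,\frac12)\bmod1$. The map $G$ shifts this sequence.

### Cylinders

Fix $w\in N$. By (2) with $\Lambda=4$, the curve $G^j(\mathbb R\times\{w\})$ is the graph of a function $W_j:\mathbb R\to N$ with $|W_j'|\le4$. In the coordinate $y$, the map $G$ takes each graph to the next by
$$h_j(y)=2y+E_1(y,W_j(y)),\qquad|h_j'-2|\le5\eta.$$
By induction, $W_j$ and $h_j$ are as smooth as $G$. Put $T_k=h_{k-1}\circ\dots\circ h_0$.

For a word $v$ of length $k$, let $J_v$ be the set of $y\in\mathbb T$ for which $\omega(y,w)$ begins with $v$. It is an arc along which $\theta$ increases by $2^{-k}$, and we lift it to $\mathbb R$. Along its image under $G^k$, the function $\theta$ increases by 1. Since $|\theta-y|\le\eta$,
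$$\tfrac12\le|T_k(J_v)|\le2,\qquad\text{and so}\qquad|J_v|\le2(2-5\eta)^{-k}.\tag{6}$$

### Frequencies

Let $\mathcal W$ be a set of words of length $m$. Cut $\omega(p)$ into consecutive blocks of length $m$. Let $S_k(p)$ be the number of blocks, among the first $k$, that lie in $\mathcal W$.

**Lemma 5.** *Let $s\in\{1,-1\}$ and $\mu>0$. Suppose that $\int_{\mathbb T}2^{sS_k(y,w)}dy\le2\mu^k$ for all $k$ and $w$. Then, for almost every $p$, every limit point $\alpha$ of the sequence*
$$\tfrac1k\,\#\{j<k:\ \omega_j\dots\omega_{j+m-1}\in\mathcal W\}$$
*satisfies $s\alpha\le\log_2\mu$.*

*Proof.* For $\mu_1>\mu$, the series $\sum_k2^{sS_k}\mu_1^{-k}$ is integrable over $X$, so it converges almost everywhere. Hence $\limsup sS_k(p)/k\le\log_2\mu$ for almost every $p$. Since $G^{-1}$ is Lipschitz, for almost every $p$ the same holds at $Gp,\dots,G^{m-1}p$. Finally, the number of occurrences with $j<km$ equals $\sum_{i<m}S_k(G^ip)$. ∎

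### Proof of Theorem 2(c)

Take $m=2n$, and let $\mathcal W$ consist of the two constant words of length $m$. We first show that late visits to $V$ are preceded by a word of $\mathcal W$.

Fix $p$ and write $\xi_j=\xi(G^jp)$. By (5), $\xi_j>-0.02$ for all large $j$. Suppose that $\omega_j\ne\omega_{j+1}$ for such a $j$. Then $\theta(G^jp)\in[\frac14,\frac34]\bmod 1$, and (3) gives a kick:
$$\xi_{j+1}\ge-0.02+0.4-4\eta>\tfrac13.$$
The drift back is slow: whenever $\xi_i\ge0$,
$$\xi_{i+1}\ge\min(\xi_i,\tfrac13)-\delta/3-\eta.$$
Hence $\xi_{j+1},\dots,\xi_{j+m}$ are all at least
$$\tfrac13-m(\delta/3+\eta)=\tfrac4{15}-2n\eta>\tfrac14.$$
Consequently, for all large $k$,
$$G^kp\in V\ \Longrightarrow\ \omega_{k-m}\dots\omega_{k-1}\in\mathcal W.\tag{7}$$

Now sum (6) over all words of length $km$, with weight $2^{S_k}$. For each block there are $2^m-2$ choices of weight 1 and two of weight 2. So
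$$\int_{\mathbb T}2^{S_k}dy\le2\left(\frac{2^m+2}{(2-5\eta)^m}\right)^k.$$
By Lemma 5 and (7), almost every orbit visits $V$ with upper frequency at most
$$\log_2(1+2^{1-m})-m\log_2(1-\tfrac52\eta)\le2^{2-2n}+8n\eta.$$
If $\rho\le c\,2^{-n}/n$, then $8n\eta\le128c\,2^{-n}$. So this frequency is less than $2^{-n}$ for small $c$. ∎

## 6. The set $A$ is the statistical attractor

This is the only part of the proof of Theorem 2 that uses second derivatives.

**Lemma 6.** *There is a constant $\kappa=\kappa(G)$ such that, for every $w$, every word $v$, and every word $u$ of any length $m$,*
$$\frac{3^{-m}}{4\kappa}\le\frac{|J_{vu}|}{|J_v|}\le4\kappa\,(2-5\eta)^{-m}.$$

*Proof.* Differentiate twice the definition of $h_j$ and the identity
$$W_{j+1}\circ h_j=f(W_j)+b+E_2(\cdot,W_j).$$
Using $|W_j'|\le4$ and $(h_j')^2\ge3$, we get, in supremum norms,
$$\|h_j''\|\le17\|D^2E\|+\eta\|W_j''\|,\qquad 3\|W_{j+1}''\|\le C_G+(1+5\eta)\|W_j''\|.$$
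Here $C_G$ depends only on a bound for the second derivatives of $G$. Since $W_0''=0$, induction gives $\|W_j''\|\le C_G$. Hence
$$|(\log h_j')'|\le\beta:=17\|D^2E\|+\eta C_G.$$

Let $v$ have length $k$. By (6), $\sum_{j<k}|T_j(J_v)|\le\sum_{j<k}2(2/3)^{k-j}\le4$. So, by the chain rule, $T_k'$ varies on $J_v$ by a factor of at most $\kappa=e^{4\beta}$.

Applying (6) to the word $vu$ gives
$$\tfrac12\,3^{-m}\le|T_k(J_{vu})|\le2(2-5\eta)^{-m}.$$
Together with $\frac12\le|T_k(J_v)|\le2$, this proves the lemma. ∎

### Proof of Theorem 2(b)

Let $U$ be an open set meeting $A$, and pick $p_0\in A_0\cap\Phi^{-1}(U)$. For each $l$, the point $p_0$ lies in some set $F^l(\{t\}\times N)$, of diameter at most $(1-\delta)^l\operatorname{diam}N$. Fix $l$ so large that this set lies in $\Phi^{-1}(U)$. By compactness, the same inclusion holds for all $t$ in some dyadic interval. By (4), there is therefore a word $u$, of some length $m\ge1$, such that
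$$\omega(p)\text{ begins with }u\ \Longrightarrow\ G^lp\in U.$$

Take $\mathcal W=\{u\}$. By Lemma 6, whatever the earlier blocks are, the next block equals $u$ with conditional probability at least $q=3^{-m}/(4\kappa)$. So
$$\int_{\mathbb T}2^{-S_k}dy\le(1-q/2)^k.$$
By Lemma 5 with $s=-1$, almost every orbit visits $U$ with positive lower frequency.

A closed set that misses a point of $A$ has a neighbourhood disjoint from some such $U$. Almost every orbit therefore fails to visit that neighbourhood with frequency 1. On the other hand, every orbit tends to $A$. Hence $A_{stat}=A$, and (5) gives property 1. ∎

This completes the proofs of Theorems 2 and 1.

## 7. A complement: a ball of polynomial radius

Ilyashenko and Negut conjectured that their maps are at distance at least $n^{-3}$ from structurally unstable maps. They also conjectured that the conclusions hold on a ball of radius $n^{-b}$ with $b\le4$. For our maps, Theorem 2(a) gives distance at least $c/n$. The same proof gives a polynomial radius in the $C^2$ metric. We make no such claim for the $C^1$ metric.

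**Proposition 7.** *For a small enough absolute constant $c$, all conclusions of Theorem 1 hold whenever $\|G-F_n\|_{C^2}\le c/n^2$.*

*Proof.* By Theorem 2(a) and (b), only property 2 needs proof. The implication (7) used only $\rho\le c/n^2$, so it still holds.

The second derivatives of $F_n$ are bounded uniformly in $n$, and $\|D^2E\|=O(c)$. So we may take $\kappa\le2$ in Lemma 6. With $m=2n$, each block is then constant with conditional probability at most $16(2-5\eta)^{-m}\le2^{5-m}$. For the two constant words this gives
$$\int_{\mathbb T}2^{S_k}dy\le(1+2^{5-m})^k.$$
By Lemma 5 and (7), almost every orbit visits $V$ with upper frequency at most $2^{6-2n}<2^{-n}$. ∎
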